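\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Dend}{\mathrm{Dend}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\J}{\mathfrak{j}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[All Bohnenblust--Spitzer identities]
{All Bohnenblust--Spitzer identities for noncommutative Rota--Baxter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


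\begin{abstract}
The noncommutative Bohnenblust--Spitzer identity of Ebrahimi-Fard, Manchon and Patras expands one Rota--Baxter polynomial, the symmetrized iterated product, into products of pre-Lie words. We determine all the polynomials that have an expansion of this kind, and we give the expansion. A multilinear polynomial is a sum of products of Lie words exactly when the unshuffles of its mould have separated variables. The same test governs expansions in pre-Lie words. Both facts rest on a theorem with no hypothesis on the polynomial: the least number of associative products per term needed to write it, brackets and the Rota--Baxter operator being free of charge, is one less than the Poincar\'e--Birkhoff--Witt degree of its mould. The results hold in characteristic zero, for every weight and also for idempotent operators. They yield a Friedrichs criterion for free Rota--Baxter algebras and describe all universal formulas of Bogoliubov type that produce characters.
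\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The identities of Spitzer and Bohnenblust--Spitzer were found in the study of random walks \cite{Sp}. Baxter \cite{Ba} traced them to the operator equation
\begin{equation}\label{RB}
R(a)R(b)=R\bigl(R(a)b+aR(b)+\theta ab\bigr),
\end{equation}
and Cartier \cite{Ca} and Rota and Smith \cite{RS} made them statements about free commutative Rota--Baxter (RB) algebras. The noncommutative case arises for linear differential equations and in renormalization, where Bogoliubov's recursion takes place in a noncommutative RB algebra with $R$ idempotent \cite{CK,EGK}.

Put $a\tr_\theta b=R(a)b-bR(a)-\theta ba$. Extending a formula of Lam \cite{La} for integrals, Ebrahimi-Fard, Manchon and Patras \cite[Thm.~7.1]{EMP} proved that in every RB algebra of weight $\theta$
\begin{equation}\label{BS}
\sum_{\sigma\in S_n}R\bigl(\cdots R(R(x_{\sigma_1})x_{\sigma_2})\cdots x_{\sigma_n}\bigr)
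=\sum_{\sigma\in S_n}R(p_1)\cdots R(p_k).
\end{equation}
On the right, the word $\sigma$ is cut before each left-to-right maximum, and a piece $i_1\dots i_s$ contributes the pre-Lie word $p=(\cdots(x_{i_1}\tr_\theta x_{i_2})\cdots)\tr_\theta x_{i_s}$. The identity was later transferred to dendriform algebras \cite{EMP2}, given a $q$-analogue by Novelli and Thibon \cite{NT}, and derived by Ebrahimi-Fard and Patras \cite{EP} from an embedding of the Grossman--Larson algebra into the free RB algebra. These works construct expansions. They do not decide, for a given RB polynomial, whether there is one.

We answer this question. To a multilinear RB polynomial $f$ we attach its \emph{mould}, a function of $n$ scalar variables with values in a free associative algebra. Call $f$ \emph{separable} if every unshuffle of its mould has separated variables. Our generalization of \eqref{BS} (Thm.~\ref{main}) says that $f$ is a sum of products of Lie words, that is, of words in $R$ and the commutator, if and only if it is separable. The expansion is then unique in ordered form, and it is given by a sum over set partitions. The same criterion singles out the polynomials that can be expanded in pre-Lie words, in every weight (Thm.~\ref{dend}). Identity \eqref{BS} is one instance.

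Most polynomials are not separable, and one may ask how close they come to being Lie polynomials. This too has an exact answer (Thm.~\ref{pbw}). For every $f$ and every $m\ge1$, one can write $f$ with at most $m-1$ associative products in each term, besides brackets and $R$, if and only if the values of its mould are sums of products of at most $m$ Lie elements. For $m=n-1$ this is a form of the theorem of Rota and Smith on the standard commutative RB algebra. For $m=1$ it is a Friedrichs criterion for free RB algebras. Its dendriform case identifies the alternal dendriform moulds with the free pre-Lie algebra, as suggested by Chapoton \cite[\S3]{Ch}; see also \cite{FMNT}.

Several ingredients are borrowed. Moulds are due to \'Ecalle. The rational ones used here appear in \cite{Ch}, and piecewise constant ones in \cite{MNT}. Their faithfulness is a variant of the realization of free RB algebras by sequences in \cite{EMP}. The use of a Dynkin operator follows \cite{EGP,EMP}, in the multilinear form of \cite{AM}. Dotsenko and Tamaroff \cite{DT} degenerate dendriform algebras to pre-Poisson algebras. Gubarev \cite{Gu} has constructed a basis of the free Poisson RB algebra, in which, as in ours, decomposable elements of the image of $R$ are kept out of brackets. What we need in addition is that the moulds of a basis are independent. Finally, \'Ecalle \cite{Ec} studies the filtration by alternality codegree on the monogenous flexion algebra and gives formulas for its dimensions. We therefore claim no priority for the one-generator cases of Theorem~\ref{dend}(b) and Proposition~\ref{count}. To our knowledge, Theorems \ref{pbw}, \ref{main} and \ref{dend}(a) are new.

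The paper is organized as follows. Section~2 introduces moulds. Section~3, which contains the main argument, proves that they are faithful on free Poisson RB algebras. Section~4 deduces the theorem on the number of products, and Section~5 the general Bohnenblust--Spitzer formula. Section~6 treats pre-Lie words and recovers \eqref{BS}. The last section returns to Bogoliubov's recursion.

\section{Rota--Baxter polynomials and their moulds}

The ground field $\K$ has characteristic zero, and algebras need not be unital. Rescaling $R$ reduces every weight to $0$ or $1$. We treat three classes of RB algebras at once:
\[
\text{(I) }\theta=0,\qquad \text{(II) }\theta=1,\qquad \text{(III) }\theta=-1\text{ and }R^2=R.
\]
Let $F$ be the free algebra of the chosen class on letters $x_1,x_2,\dots$. An \emph{expression} is built from letters by means of products, brackets $[a,b]=ab-ba$ and $R$. Its \emph{degree} is its number of letters. A letter is \emph{outer} if it does not lie in the argument of any $R$. A \emph{Lie word} is an expression without products, and $L\subset F$ is the span of the Lie words. More generally, $F_m$ is the span of the expressions with at most $m-1$ products, so that $F_0=0$ and $F_1=L$. For a finite nonempty set $I$ of indices, $F[I]$ is the part of $F$ that is multilinear in the $x_i$, $i\in I$. We use this notation for other free algebras too.

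A \emph{Poisson RB algebra} is a commutative Poisson algebra with an operator $R$ that satisfies \eqref{RB} for the product and for the bracket, and is idempotent in case III. Let $P$ be the free one on the same letters. Expressions make sense in $P$, the bracket being now the Poisson bracket.

Define a commutative semigroup $(\Gamma,\oplus)$ and a function $r:\Gamma\to\K$ as follows:
\[
\begin{array}{llll}
\text{cases I, II:}&\Gamma=\Z_{>0},&u\oplus v=u+v+\theta uv,&r(u)=1/u;\\[2pt]
\text{case III:}&\Gamma=\Z,&u\oplus v=u+v,&r(u)=1\text{ if }u<0,\ r(u)=0\text{ if }u\ge0.
\end{array}
\]
Let $\Gamma_\infty=\Gamma\cup\{\infty\}$, where $\infty$ is absorbing and $r(\infty)=0$. On $\Gamma_\infty$ we have
\[
r(u)r(v)=r(u\oplus v)\bigl(r(u)+r(v)+\theta\bigr).
\]
Hence a $\Gamma_\infty$-graded associative or Poisson algebra is an RB algebra of the chosen class, with $R$ acting as $r(u)$ on the component of index $u$.

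Let $\Ass$ and $\Pois$ be the free associative and the free Poisson algebra on symbols $\xi_i$. For $u\in\Gamma^I$ and $\emptyset\ne J\subset I$, write $u_J=\bigoplus_{j\in J}u_j$. The \emph{mould} of $f\in F[I]$ is the function $M(f):\Gamma^I\to\Ass[I]$ obtained by evaluating $f$ at $x_i=\xi_i$, with $\xi_i$ placed in the component of index $u_i$. For an expression $e$ this gives
\begin{equation}\label{mould}
M(e)(u)=r(u_{J_1})\cdots r(u_{J_s})\,\bar e .
\end{equation}
Here $J_1,\dots,J_s$ are the index sets of the arguments of the $R$'s in $e$, and $\bar e$ is obtained by erasing the $R$'s and writing $\xi_i$ for $x_i$. For instance, in weight zero,
\[
M\bigl(R(R(x_1)x_2)\bigr)=\frac{\xi_1\xi_2}{u_1(u_1+u_2)}.
\]
In the same way, an element of $P[I]$ has a mould with values in $\Pois[I]$.

Let $\I\subset P$ be the space of elements that vanish under every evaluation in a $\Gamma$-graded Poisson algebra. A multilinear element lies in $\I$ exactly when its mould is zero.

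\begin{lem}\label{limit}
Let $p\in P$.
\begin{itemize}
\item[(a)] If $p\in\I$, then $p$ vanishes under every evaluation in a $\Gamma_\infty$-graded Poisson algebra.
\item[(b)] Suppose that $R(p)\in\I$. In case III, suppose also that $p$ is a combination of expressions having an outer letter. Then $p\in\I$.
\end{itemize}
\end{lem}

\begin{proof}
In characteristic zero, a polynomial vanishes identically on an algebra if and only if the full polarizations of its multihomogeneous components do. Polarization commutes with $R$ and preserves the existence of an outer letter. We may therefore assume $p\in P[I]$.

(a) Formula \eqref{mould} extends $M(p)$ to $\Gamma_\infty^I$, and we must show that the extension is zero. When the other variables are fixed in $\Gamma_\infty$, the value of $M(p)$ at $u_i=\infty$ is its limit as $u_i\to+\infty$. This limit is algebraic: the function of $u_i$ is rational in cases I and II, and eventually constant in case III. So the vanishing passes from $\Gamma$ to $\Gamma_\infty$ one variable at a time.

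(b) We have $M(R(p))=r(u_I)M(p)$, which settles cases I and II. In case III, $M(p)$ vanishes on the half-space $\sum u_i<0$. It is also a sum of functions each of which is independent of at least one variable. With $1_A$ the indicator vector of $A$, this gives
\[
\sum_{A\subset I}(-1)^{|A|}M(p)(u-N1_A)=0 .
\]
For $N$ large the terms with $A\neq\emptyset$ vanish, so $M(p)(u)=0$.
\end{proof}

\section{Free Poisson Rota--Baxter algebras}

The aim of this section is to prove that $\I=0$. For the facts used on Lyndon words and on Lazard elimination we refer to \cite{Re}.

We define four sets of symbols simultaneously. Each symbol has a degree and a value in $P$, or in $\K\oplus P$ for the empty ones.
\begin{itemize}
\item $Z$ consists of the symbols $(g_1,\dots,g_k;x)$, where $k\ge0$, $x$ is a letter, and $g_1\le\dots\le g_k$ belong to $G$. The value is $\ad\val{g_1}\cdots\ad\val{g_k}(x)$, where $\val g$ is defined below.
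\item $Y$ consists of the Lyndon words over $Z$. The value is the standard bracketing.
\item $\A$ consists of the commutative monomials in $Y$, including the empty monomial $1$. The value is the product. We denote a monomial and its value by the same letter.
\item $G$ consists of the nonempty admissible Lyndon words over $\A$.
\end{itemize}
Here a word $w=\mu_1\dots\mu_k$ over $\A$ is \emph{admissible} if $\mu_k\ne1$ in cases I and II, and if all $\mu_j\neq1$ in case III. The empty word is admissible. The values are
\[
\val{\emptyset}=1,\qquad \val{\mu_1\dots\mu_k}=R\bigl(\mu_1R(\mu_2\cdots R(\mu_k)\cdots)\bigr).
\]
Each set is totally ordered, first by degree and then arbitrarily, so that $1$ is the least element of $\A$. The definition is not circular. In degree $d$, the set $Z$ requires $G$ only in degrees $<d$, and $Y,\A,G$ require $Z$ only in degrees $\le d$.

By \eqref{RB},
\[
\val{\mu w}\val{\mu'w'}=R\bigl(\mu\val w\val{\mu'w'}+\mu'\val{\mu w}\val{w'}+\theta\mu\mu'\val w\val{w'}\bigr).
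\]
Thus $w\mapsto\val w$ is multiplicative on the quasi-shuffle algebra $Q$ spanned by the admissible words.

\emph{The algebra $Q$ is the polynomial algebra on $G$.} Indeed, write a word as a nonincreasing product $l_1\dots l_k$ of Lyndon words. The word is admissible exactly when all the $l_j$ are, because a Lyndon word of length $>1$ does not end with the least letter. By Radford's theorem \cite{Ra,Re}, the shuffle of $l_1,\dots,l_k$ is a positive multiple of $l_1\dots l_k$ plus lexicographically smaller rearrangements of it. The quasi-shuffle adds only shorter words, and triangularity gives the claim.

\begin{prop}\label{basis}
The elements $\mu\val w$, with $\mu\in\A$, $w$ admissible and $(\mu,w)\ne(1,\emptyset)$, span $P$ and are linearly independent modulo $\I$. In particular $\I=0$, and $M$ is injective on each $P[I]$.
\end{prop}

The independence rests on the following lemma, in which no RB operator occurs.

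\begin{lem}\label{jac}
Let $\p\subset\p'$ be the free unital Poisson algebras on sets $W$ and $W\sqcup V$. Let $h_1,\dots,h_s\in\p$ be algebraically independent over $\K$. Order totally the family
\[
z=\ad h_{i_1}\cdots\ad h_{i_k}(v),\qquad k\ge0,\quad i_1\le\dots\le i_k,\quad v\in V.
\]
Then the standard bracketings of the Lyndon words over this family are algebraically independent over $\p$.
\end{lem}

\begin{proof}
Let $\g$ be the free Lie algebra on $W$, and let $\n$ be the ideal generated by $V$ in the free Lie algebra on $W\sqcup V$. Then $\p=S(\g)$ and $\p'=\p\otimes S(\n)$. By Lazard elimination, $\n$ is the free Lie algebra on the $\g$-module $U(\g)\otimes\K V$. Let $\Omega$ be the fraction field of $\p$, and $\J$ the ideal of $\p'$ generated by $\n$.

By the Leibniz rule, $\J$ and $\J^2$ are Poisson ideals, and the bracket induced on $\J/\J^2=\p\otimes\n$ is the $\p$-bilinear extension of the bracket of $\n$. If $\ell$ runs over a basis of $\g$, then for $h\in\p$ the operator $\ad h$ acts on $\J/\J^2$ by
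\[
p\otimes e\longmapsto[h,p]\otimes e+\sum_\ell p\,\frac{\partial h}{\partial\ell}\otimes[\ell,e].
\]
So the class of $z$ lies in $\p\otimes U(\g)_{\le k}\otimes v$. Its leading term in $\p\otimes S^k(\g)\otimes v$ is
\[
dh_{i_1}\cdots dh_{i_k}\otimes v,\qquad\text{where }dh=\sum_\ell\frac{\partial h}{\partial\ell}\otimes\ell .
\]

By the Jacobian criterion, the $dh_j$ are linearly independent over $\Omega$. The classes of the $z$ are therefore $\Omega$-linearly independent in the space of free generators of the Lie algebra $\Omega\otimes\n$. Hence the classes of their Lyndon bracketings are $\Omega$-linearly independent in $\Omega\otimes\n$.

Suppose that these bracketings satisfied a nonzero polynomial relation over $\p$. Its part of lowest degree $k$ would give a relation among their classes in $\J^k/\J^{k+1}=\p\otimes S^k(\n)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
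\emph{Spanning.} The span $P'$ of the $\mu\val w$ is closed under the product and under $R$. Assume that it contains all elements of degree $<d$. We show that it contains every expression $e$ of degree $d$, by induction on the number of $R$'s in $e$.

If $e$ has no outer letter, \eqref{RB} rewrites it as $R(p)$, where $p$ is a combination of expressions with fewer $R$'s than $e$. So $e\in P'$.

Suppose that $e$ has an outer letter. The span $P^2$ of all products is a Lie ideal, and its part of degree $d$ lies in $P'$. We may thus compute in the Lie algebra $P/P^2$. There $e$ is zero, or a Lie monomial in letters and elements of $R(P)$ which involves at least one letter. By the Jacobi identity, it is a combination of Lie monomials in elements $\ad b_1\cdots\ad b_k(x)$, with $x$ a letter and $b_j\in R(P)$.

The image of $R(P)$ in $P/P^2$ is a Lie subalgebra. In degrees $<d$, the space $R(P)=R(P')$ is spanned by the $\val w$, which are polynomials in the $\val g$, $g\in G$. So in these degrees its image is spanned by the $\val g$. Reordering the operators $\ad\val g$ by means of their commutators, we may assume $b_j=\val{g_j}$ with $g_1\le\dots\le g_k$. Then $e$ is a combination of Lie monomials in values of $Z$, hence of values of $Y$. Thus $e\in P'$.

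\emph{Independence.} Let $\p$ be the free unital Poisson algebra on symbols $\xi_{i,u}$, where $i\ge1$ and $u\in\Gamma$. Its augmentation ideal is $\Gamma$-graded by the second index. Let $\psi_N:P\to\p$ be the evaluation
\[
x_i\longmapsto\sum_{|u|\le N}\xi_{i,u}.
\]
Each $\psi_N$ is a specialization of $\psi_{N+1}$. Any evaluation of a given polynomial in a $\Gamma$-graded Poisson algebra is a specialization of some $\psi_N$. So the kernels of the $\psi_N$ decrease, and their intersection is $\I$.

We prove by induction on $d$ that the $\mu\val w$ involving only symbols of $Y$ of degree $\le d$ are independent modulo $\I$. For $d=0$ there are none. Consider a relation
\[
c=\sum_\mu\mu\,b_\mu\in\I
\]
among such elements, where $b_\mu$ is a formal combination of values $\val w$. We use a second induction, on the maximal length of the words $w$.

Let $G'\subset G$ be the finite set of the $g$ occurring in those symbols of $Z$ from which the monomials $\mu$ are built. They have degree $<d$. Since $Q=\K[G]$, the first induction hypothesis shows that the $\val g$, $g\in G'$, are algebraically independent modulo $\I$. Consider the kernels of the maps
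\[
\K[G']\to\p,\qquad g\mapsto\psi_N\val g .
\]
They form a descending chain of prime ideals with zero intersection. Such a chain is stationary, as $\K[G']$ has finite Krull dimension. Hence the $\psi_N\val g$, $g\in G'$, are algebraically independent for all large $N$.

Adjoin to $\p$ free Poisson generators $v_i$ of index $\infty$, obtaining $\p'$. Let $\psi'_N$ be the evaluation $x_i\mapsto v_i+\psi_N(x_i)$. By Lemma~\ref{limit}(a), $\psi'_N(c)=0$. The operator $R$ kills the Poisson ideal generated by the $v_i$, so $\psi'_N=\psi_N$ on $R(P)$. Therefore
\[
\sum_\mu\psi'_N(\mu)\,\psi_N(b_\mu)=0,\qquad \psi_N(b_\mu)\in\p .
\]
The elements $v_i+\psi_N(x_i)$ are the images of the $v_i$ under a Poisson automorphism of $\p'$ fixing $\p$. So Lemma~\ref{jac} applies with the $\psi_N\val g$ as the $h_j$. It shows that the $\psi'_N(\mu)$ are linearly independent over $\p$ for large $N$. Thus $\psi_N(b_\mu)=0$ for all $\mu$ and all large $N$.

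It follows that the empty word has coefficient zero in $b_\mu$, and that $b_\mu=R(c_\mu)\in\I$. Here $c_\mu$ is obtained by replacing each $\val{\nu w}$ by $\nu\val w$. In case III we have $\nu\ne1$, so each term of $c_\mu$ has an outer letter. By Lemma~\ref{limit}(b), $c_\mu\in\I$. Its words are shorter than those of $c$, so all its coefficients vanish, and so do those of $c$.
\end{proof}

\section{A Poincar\'e--Birkhoff--Witt theorem for Rota--Baxter polynomials}

Let $\Ass_m[I]$ be the span of the multilinear products of at most $m$ Lie monomials, with $\Ass_0[I]=0$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded space is $\Pois[I]$. For an ordered partition $(B_1,\dots,B_k)$ of $I$ into nonempty blocks, the \emph{unshuffle} is the map
\[
\Delta_{B_1,\dots,B_k}:\Ass[I]\to\Ass[B_1]\otimes\dots\otimes\Ass[B_k],\qquad w\mapsto w|_{B_1}\otimes\dots\otimes w|_{B_k}.
\]
Recall that $\Ass_m[I]$ is the common kernel of the unshuffles with $m+1$ blocks.

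\begin{thm}\label{pbw}
Let $f\in F[I]$ and $m\ge0$. Then $f\in F_m$ if and only if $M(f)$ takes its values in $\Ass_m[I]$. In particular, $M$ is injective, and $f$ is a combination of Lie words if and only if $M(f)$ takes its values in the free Lie algebra.
\end{thm}

\begin{proof}
We have $F_kF_l\subset F_{k+l}$, $[F_k,F_l]\subset F_{k+l-1}$ and $R(F_k)\subset F_k$. So $\gr F=\bigoplus_kF_k/F_{k-1}$ is a Poisson RB algebra generated by the letters, and it is a quotient of $P$. By \eqref{mould}, the mould of an element of $F_k[I]$ takes its values in $\Ass_k[I]$. We obtain maps
\[
P[I]\twoheadrightarrow\gr F[I]\longrightarrow\bigl\{\text{functions }\Gamma^I\to\gr\Ass[I]=\Pois[I]\bigr\}.
\]
By \eqref{mould} again, their composite is the mould map of $P[I]$, which is injective by Proposition~\ref{basis}. Hence the first map is bijective and the second is injective. Thus, if $f\in F_k\setminus F_{k-1}$, some value of $M(f)$ lies outside $\Ass_{k-1}[I]$.
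\end{proof}

The proof also shows that $\gr F\cong P$. Polynomials that are not multilinear are covered by polarization, since a multihomogeneous polynomial lies in $F_m$ exactly when its full polarization does.

\section{The general Bohnenblust--Spitzer formula and the Dynkin operator}

For $S\subset I$, write $u^S=(u_i)_{i\in S}$. We call $f\in F[I]$ \emph{separable} if, for every partition $(S,T)$ of $I$ into two nonempty blocks, there is a finite decomposition
\begin{equation}\label{sep}
\Delta_{S,T}M(f)(u)=\sum_j a_j(u^S)\otimes b_j(u^T).
\end{equation}
The functions $a_j:\Gamma^S\to\Ass[S]$ and $b_j:\Gamma^T\to\Ass[T]$ are arbitrary. We first show that they can be taken to be moulds.

By a \emph{slice} of an unshuffle of $M(f)$ in a block, we mean the function obtained by fixing the variables of the other blocks and applying linear forms to their tensor factors.

\begin{lem}\label{cuts}
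Let $f$ be separable, and let $\pi=(B_1,\dots,B_k)$ be an ordered partition of $I$. There is a unique tensor $f_\pi\in F[B_1]\otimes\dots\otimes F[B_k]$ whose mould is $\Delta_\pi M(f)$. It is a sum of tensor products of separable polynomials.
\end{lem}

\begin{proof}
Uniqueness follows from Theorem~\ref{pbw}. Consider first two blocks, and take \eqref{sep} of minimal length. Then the $a_j$ form a basis of the span $E$ of the slices in $S$, and likewise for the $b_j$. By symmetry, it suffices to show that $b_j\in M(F[T])$.

Take a term $r(u_{J_1})\cdots r(u_{J_s})\,w$ of $M(f)$, coming from an expression without brackets. The sets $J_l\cap T$ are intervals of the word $w|_T$, and any two of them are nested or disjoint. Consequently:
\begin{itemize}
\item[($*$)] the product of $w|_T$ with any monomial in the $r(u_{J_l\cap T})$, $J_l\cap T\neq\emptyset$, belongs to $M(F[T])$.
\end{itemize}

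\emph{Cases I and II.} Slices are rational functions, so \eqref{sep} is an identity of rational functions. Replace $u^S$ by $\varepsilon u^S$ and expand in Laurent series in $\varepsilon$. If $J$ meets both $S$ and $T$, put $c=u_{J\cap S}=O(\varepsilon)$ and $\rho=r(u_{J\cap T})$. Then
\[
r(u_J)=\frac{\rho}{1+c(\theta+\rho)}
\]
is a power series in $\varepsilon$ whose coefficients are polynomials in $u^S$ and $\rho$. By ($*$), every coefficient of $\sum_ja_j(\varepsilon u^S)\otimes b_j$ has its second factor in $M(F[T])$.

Let $\lambda$ be a linear form on functions of $u^T$ that vanishes on $M(F[T])$. Then $\sum_j\lambda(b_j)a_j$ has zero Laurent expansion, so it is zero, and all $\lambda(b_j)$ vanish. Thus $b_j\in M(F[T])$.

\emph{Case III.} For an integer $k\ge1$, let $s_k$ be the substitution that multiplies the variables by $k$. It fixes $M(f)$, so
\[
\sum_js_ka_j\otimes s_kb_j=\sum_ja_j\otimes b_j .
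\]
By minimality, $s_k$ restricts to an automorphism of $E$. For $a\in E$ and fixed $u^S$, the value $a(ku^S)$ is eventually constant in $k$, because this holds for slices. Choose finitely many points on which the elements of $E$ are determined. For $k$ large we get $s_ks_l=s_k$ on $E$ for all $l\geq1$. Hence every $s_l$ is the identity on $E$.

It follows that \eqref{sep} is unchanged when $u^S$ alone is multiplied by $k$. Fix $u^S$ and let $k\to\infty$. Each factor $r(u_J)$ tends pointwise to $0$, to $1$ or to $r(u_{J\cap T})$, and which of these occurs does not depend on $u^T$. By ($*$), all slices in $T$ lie in $M(F[T])$.

\emph{Any number of blocks.} The unshuffle $\Delta_\pi$ is obtained from $\Delta_{B_j,I\setminus B_j}$ by unshuffling the second factor and permuting. So the slices of $\Delta_\pi M(f)$ in $B_j$ span a finite-dimensional subspace $E_j$ of $M(F[B_j])$. Therefore $\Delta_\pi M(f)\in E_1\otimes\dots\otimes E_k$. Applying this to the refinements of $\pi$ that split $B_j$ in two shows that the elements of $E_j$ are moulds of separable polynomials.
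\end{proof}

Let $B$ be a set of indices with largest element $b$. The Dynkin operator $D$ on $\Ass[B]$ sends the word $\xi_{i_1}\cdots\xi_{i_s}$ to $[\cdots[\xi_{i_1},\xi_{i_2}],\dots,\xi_{i_s}]$ if $i_1=b$, and to $0$ otherwise. It is the convolution $\mathsf S\star\partial_b$ of the antipode with the derivation that counts $\xi_b$. Indeed, both maps agree on letters and satisfy $D(w\xi)=[D(w),\xi]$ for nonempty $w$. In particular, $D$ fixes Lie elements.

Writing $\mult$ for multiplication and expanding the antipode, we get
\[
D=\sum_{(C_1,\dots,C_l),\ b\in C_l}(-1)^{l-1}\mult\circ\Delta_{C_1,\dots,C_l},
\]
where the sum is over ordered partitions of $B$. Accordingly, for separable $g\in F[B]$ we set
\begin{equation}\label{D}
D(g)=\sum_{(C_1,\dots,C_l),\ b\in C_l}(-1)^{l-1}\mult\,(g_{C_1,\dots,C_l}),
\end{equation}
so that $M(D(g))=D\circ M(g)$. Let $\Pi(I)$ be the set of partitions of $I$, with blocks listed so that $\max B_1<\dots<\max B_k$.

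\begin{thm}[General Bohnenblust--Spitzer formula]\label{main}
A polynomial $f\in F[I]$ is a linear combination of products of Lie words if and only if it is separable. In that case
\begin{equation}\label{general}
f=\sum_{\pi\in\Pi(I)}\mult(\lambda_\pi),\qquad
\lambda_\pi=(D\otimes\dots\otimes D)(f_\pi)\in L[B_1]\otimes\dots\otimes L[B_k].
\end{equation}
No other family of tensors $\lambda_\pi\in L[B_1]\otimes\dots\otimes L[B_k]$ gives $f$. If $f\in R(F)$, then $\lambda_\pi\in R(L)^{\otimes k}$.
\end{thm}

\begin{proof}
The mould of a product $\ell_1\cdots\ell_k$ of Lie words is a product of Lie-valued functions of disjoint sets of variables. An unshuffle of it is zero unless each block is a union of index sets of the $\ell_j$. In that case it is the tensor product of the moulds of the corresponding subproducts. So the product is separable.

Conversely, let $f$ be separable. For separable $g$, the mould of $D(g)$ is Lie-valued, so $D(g)\in L$ by Theorem~\ref{pbw}. By Lemma~\ref{cuts}, the $\lambda_\pi$ are thus well defined and lie in the stated spaces. The relation $\id\star D=\partial_b$ for $b=\max I$ splits off the block containing $b$. Iterating it gives, on $\Ass[I]$,
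\[
\id=\sum_{\pi\in\Pi(I)}\mult\circ(D\otimes\dots\otimes D)\circ\Delta_\pi .
\]
Hence both sides of \eqref{general} have the same mould, and they are equal.

For uniqueness, apply $(D\otimes\dots\otimes D)\circ\Delta_{\pi'}$ to the mould of a product $\ell_1\cdots\ell_k$ of shape $\pi\in\Pi(I)$. The result is zero unless $\pi'$ is coarser than $\pi$ or equal to it. A subproduct with at least two factors is killed by $D$, since its largest letter is not in its first factor. So only $\pi'=\pi$ contributes, and it returns the mould of $\ell_1\otimes\dots\otimes\ell_k$.

Finally, let $e_i$ be the projection of $F[I]$ that fixes the expressions in which $x_i$ is outer and kills the others. It is well defined, because on moulds it is the limit $u_i\to\infty$. If $f\in R(F)$, then $\prod_i(1-e_i)$ fixes $f$. It removes from \eqref{general} all products in which some Lie word has an outer letter. A Lie word without an outer letter lies in $R(L)$, by \eqref{RB} for brackets. Uniqueness gives the last assertion.
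\end{proof}

For example, $R(R(x_1)x_2)$ is not separable, whereas
\[
f=R(R(x_1)x_2)+R(R(x_2)x_1)+\theta R(x_1x_2)
\]
has unshuffle $r(u_1)r(u_2)\,\xi_1\otimes\xi_2$. Formula \eqref{general} reads $f=R(x_1)R(x_2)+R([R(x_2),x_1])$.

Formula \eqref{D} gives the Lie factors in associative form. Their bracket form is found recursively. The $e_i$ split an element of $L[I]$ according to its set of outer letters, and each piece is again in $L$. A piece without an outer letter is $R$ of an element of $L$. If $x_i$ is outer in a piece $\ell$, then $\ell=\sum\ad\ell_1\cdots\ad\ell_k(x_i)$ for some $\ell_j\in L$. The monomials of $\ell$ ending in $x_i$ then add up to $hx_i$, where $h=\sum\ell_1\cdots\ell_k$ is separable in fewer letters. Comparing moulds shows that any expansion of $h$, for instance \eqref{general}, gives back $\ell$ when products are replaced by iterated brackets with $x_i$.

\section{Pre-Lie words and dendriform algebras}

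For $\theta\ne0$ the product $\tr_\theta$ is not a combination of Lie words, so expansions in pre-Lie words need a separate statement. Let $\Dend$ be the free dendriform algebra on the letters $x_i$. It has operations $\succ$ and $\prec$, the associative product $a*b=a\succ b+a\prec b$, and the pre-Lie product $a\tr b=a\succ b-b\prec a$.

For any $\theta\in\K$, the rules
\[
a\succ b=R(a)b,\qquad a\prec b=aR(b)+\theta ab
\]
define a morphism $\iota_\theta$ from $\Dend$ to the free RB algebra of weight $\theta$. It sends $\tr$ to $\tr_\theta$, and $R\iota_\theta(a*b)=R\iota_\theta(a)\,R\iota_\theta(b)$. Hence every combination of products $R(p_1)\cdots R(p_k)$ of pre-Lie words is of the form $R\iota_\theta(g)$, and only such polynomials need be considered.

Define the mould of $g\in\Dend[I]$ to be $M(g)=M(R\iota_0(g))$. Call $g$ separable if $R\iota_0(g)$ is. The mould of a labelled planar binary tree is its word divided by the product, over all vertices, of the sum of the $u_i$ in the subtree at that vertex. These fractions are linearly independent \cite[\S2]{Ch}, so $R\iota_0$ is injective. In weight one, the mould of $R\iota_1(g)$ at $\varepsilon u$ equals $\varepsilon^{-|I|}\bigl(M(g)(u)+O(\varepsilon)\bigr)$. After rescaling, we see that $R\iota_\theta$ is injective on $\Dend[I]$ for every $\theta$.

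Let $\Dend_m$ be the span of the expressions in $\tr$ and $\succ$ in which $\succ$ occurs at most $m-1$ times.

\begin{thm}\label{dend}
Let $g\in\Dend[I]$.
\begin{itemize}
\item[(a)] Let $\theta\in\K$. Then $R\iota_\theta(g)$ is a combination of products $R(p_1)\cdots R(p_k)$, with the $p_j$ words in $\tr_\theta$, if and only if $g$ is separable. In that case formula \eqref{general}, computed in weight zero, is such an expansion. Written with pre-Lie products, it holds in every weight.
\item[(b)] For $m\ge1$, we have $g\in\Dend_m$ if and only if $M(g)$ takes its values in $\Ass_m[I]$. In particular, $g$ is a pre-Lie polynomial if and only if its mould is Lie-valued.
\end{itemize}
\end{thm}

\begin{proof}
We work in weight zero. Attach to an expression its number of outer letters, together with the multiset of the numbers of outer letters of the arguments of its $R$'s. Relation \eqref{RB} is homogeneous for these data when $\theta=0$. So $F$ is the direct sum of the corresponding components. Let $F^\flat$ be the span of the expressions for which all these numbers equal $1$. Both $F^\flat$ and $R(F^\flat)$ are sums of components, and $\iota_0(\Dend)\subset F^\flat$.

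We claim that an expression in $F^\flat$ with at most $m-1$ products lies in $\iota_0(\Dend_m)$. Such an expression is built by brackets and $s$ products from one letter $x$ and elements $R(a_1),\dots,R(a_k)$, with each $a_j$ an expression in $F^\flat$. By the Poincar\'e--Birkhoff--Witt theorem, it is a combination of terms
\[
\ell_1\cdots\ell_t\cdot\ad R(a_{j_1})\cdots\ad R(a_{j_q})(x),\qquad t\le s,
\]
where the $\ell$'s are Lie monomials in the remaining $R(a_j)$. The claim follows by induction from
\[
[R(a),R(b)]=R(a\tr b-b\tr a),\qquad [R(a),b]=a\tr b,\qquad R(a)b=a\succ b .
\]

(b) The moulds of $\iota_0(g)$ and $R\iota_0(g)$ differ by a nowhere vanishing scalar factor. If $M(g)$ takes its values in $\Ass_m[I]$, then $\iota_0(g)\in F_m$ by Theorem~\ref{pbw}. Project an expansion witnessing this onto $F^\flat$, and use the claim and the injectivity of $\iota_0$. The converse is clear.

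(a) Let $g$ be separable. Theorem~\ref{main} expands $R\iota_0(g)$ in products $R(\ell_1)\cdots R(\ell_k)$ of images of Lie words. Projecting onto $R(F^\flat)$ and using uniqueness, we may take all $\ell_j$ in $F^\flat$. By the claim with $m=1$, they are pre-Lie polynomials $\iota_0(p_j)$. The injectivity of $R\iota_0$ gives $g=\sum p_1*\dots*p_k$ in $\Dend$, and we apply $R\iota_\theta$.

Conversely, an expansion in weight $\theta$ gives $g=\sum p_1*\dots*p_k$, by the injectivity of $R\iota_\theta$. Then $g$ is separable by Theorem~\ref{main}.
\end{proof}

Part (a) characterizes the image of the embedding of the Grossman--Larson algebra given in \cite{EP}. For a dendriform polynomial in one letter, alternality of the mould in the sense of \cite{Ch} means that the mould of the polarization is Lie-valued. So part (b) contains the equality suggested there.

Let us recover \eqref{BS}. Denote its left-hand side in weight zero, on the index set $I$, by $f^I$. The coefficient of $\xi_{i_1}\cdots\xi_{i_n}$ in its mould is
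\[
\frac1{u_{i_1}(u_{i_1}+u_{i_2})\cdots(u_{i_1}+\dots+u_{i_n})}
=\int_{s_1<\dots<s_n<0}e^{u_{i_1}s_1+\dots+u_{i_n}s_n}\,ds .
\]
The shuffle relation for iterated integrals shows that $f^I$ is separable, with $(f^I)_\pi=f^{B_1}\otimes\dots\otimes f^{B_k}$.

Let $a=\sum t_ix_i$ with central variables $t_i$, and let $\Phi=1+R(\Phi a)$. Then $f^B$ is the coefficient of $\prod_{i\in B}t_i$ in $\Phi$. By \eqref{D}, $D(f^B)$ is the coefficient of $\prod_{i\in B\setminus\{b\}}t_i$ in $\Phi^{-1}\partial\Phi/\partial t_b$, where $b=\max B$. Let $d$ be the solution of $d=x_b+d\tr_0a$. By \eqref{RB},
\[
\Phi R(d)=R\bigl(\Phi(d+aR(d))\bigr)=R\bigl(\Phi x_b+\Phi R(d)\,a\bigr).
\]
This is the recursion that determines $\partial\Phi/\partial t_b$, so $\Phi^{-1}\partial\Phi/\partial t_b=R(d)$. Hence $D(f^B)$ is the sum of the $R\bigl((\cdots(x_b\tr_0x_{i_2})\cdots)\tr_0x_{i_s}\bigr)$ over all orderings $i_2,\dots,i_s$ of $B\setminus\{b\}$. Formula \eqref{general} becomes \eqref{BS}, and it holds in every weight by Theorem~\ref{dend}(a).

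The basis of Section~3 also gives the size of each step of the filtration.

\begin{prop}\label{count}
For $|I|=n$, and with $\Dend_0=0$,
\[
\sum_{m\ge1}q^m\dim\bigl(\Dend_m[I]/\Dend_{m-1}[I]\bigr)=q\prod_{j=2}^n(n+jq).
\]
The separable elements of $\Dend[I]$ form a space of dimension $(n+1)^{n-1}$.
\end{prop}

\begin{proof}
By Theorems \ref{pbw} and \ref{dend}, $\gr\Dend[I]$ is the part of $\gr F[I]=P[I]$ corresponding to $R(F^\flat)$. The basis of Proposition~\ref{basis} is homogeneous for the decomposition used above and for the number of products. The relevant basis elements are the $\val w$ in which each letter of $w$ is a single symbol of $Z$, and in which the elements of $G$ inside these symbols are recursively of the same kind.

Let $\mathsf Z,\mathsf G,\mathsf B$ be the exponential generating series in $t$ of the multilinear symbols, Lyndon words and words of this kind. Give an element with $m-1$ products the weight $q^m$, and the empty word the weight $1$. Then
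\[
\mathsf Z=qt\exp(\mathsf G/q),\qquad \mathsf G=-\log(1-\mathsf Z),\qquad \mathsf B=(1-\mathsf Z)^{-1}.
\]
Hence $\mathsf B=1+qt\,\mathsf B^{1+1/q}$, and Lagrange inversion gives the product formula.

The coefficient of $q$ is $n^{n-1}$, the number of labelled rooted trees. By the uniqueness in Theorem~\ref{main}, the separable elements are therefore counted by the labelled rooted forests, of which there are $(n+1)^{n-1}$.
\end{proof}

\section{Universal formulas of Bogoliubov type}

Let $H$ be a graded connected commutative Hopf algebra with augmentation ideal $H^+$. Let $A=\K((\epsilon))$, and let $R$ be the projection onto the polar part. The convolution algebra $\mathrm{Lin}(H,A)$, with $R$ acting on values, belongs to class III. Its \emph{infinitesimal characters} are the maps that vanish on $1$ and on $(H^+)^2$. They are the logarithms of the characters. In this section $F$ is the free algebra of class III.

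\begin{cor}\label{bogo}
Let $f\in F$ and $m\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $H$ and all infinitesimal characters $\alpha_i$, the map $f(\alpha_1,\alpha_2,\dots)$ vanishes on $(H^+)^{m+1}$.
\item[(ii)] $f\in F_m$.
\end{itemize}
Moreover, let $\Phi=1+\sum_{n\ge1}\Phi_n$ be a series with $\Phi_n\in F$ of degree $n$. Then $\Phi$ sends infinitesimal characters to characters for every $H$ if and only if all homogeneous components of $\log\Phi$ lie in $L$.
\end{cor}

\begin{proof}
By polarization we may assume $f\in F[I]$. Write $\alpha_i=\sum_u\alpha_{i,u}\epsilon^u$, where the $\alpha_{i,u}$ are $\K$-valued infinitesimal characters. Then
\[
f(\alpha)=\sum_{u\in\Z^I}\epsilon^{u_I}\,M(f)(u)\big|_{\xi_i=\alpha_{i,u_i}} .
\]
A convolution product of at most $m$ infinitesimal characters vanishes on $(H^+)^{m+1}$. So (ii) implies (i).

Conversely, take for $H$ the shuffle algebra dual to the free algebra on the $\xi_i$, $i\in I$, and let $\alpha_i=\xi_i\epsilon^{u_i}$. Then (i) says that $M(f)(u)$ is killed by all unshuffles with $m+1$ blocks. Theorem~\ref{pbw} gives (ii).

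For the last assertion, note that $\Phi(\alpha)$ is a character exactly when $\log\Phi(\alpha)$ is an infinitesimal character. Separate the homogeneous components by rescaling the $\alpha_i$, and apply the case $m=1$.
\end{proof}

Bogoliubov's recursion $\gamma_-=1-R\bigl(\gamma_-\star(\gamma-1)\bigr)$, with $\gamma=\exp\alpha$, defines one such series \cite{CK}. In that example the Lie form of the logarithm is the Baker--Campbell--Hausdorff recursion of \cite{EGK}. Corollary~\ref{bogo} shows that this Lie form is forced. Every universal formula in $\star$ and $R$ that produces characters from infinitesimal characters is the exponential of a series of Lie words. Its polarized components are then separable, and \eqref{general} expands them into products of infinitesimal characters.

\end{document}
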